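\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ratio}{\mathfrak{R}}
\newcommand{\p}{\mathcal{I}}
\newcommand{\edge}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nice}{\mathcal{G}}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tphi}{\tilde\phi}

\title[A short proof of Arima's theorem]{A short proof of Arima's theorem on Birkhoff spectra for non-uniformly expanding R\'enyi interval maps with countably many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 37D25, 37D35, 11K55}
\keywords{Birkhoff spectrum, parabolic fixed point, inducing, Gibbs measure}

\begin{document}

\begin{abstract}
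Arima described the Birkhoff spectrum of non-uniformly expanding R\'enyi interval maps with countably many branches: its flat part, its real-analyticity and strict monotonicity, and its measures of full dimension. We give a short proof of this theorem, and of the accompanying criterion for a constant spectrum, under the same hypotheses. The proof uses only the pressure of the first return map. One application of the ergodic theorem to a function of infinite mean replaces the study of limits of equilibrium measures, and no conditional variational principle is needed.
\end{abstract}

\maketitle

\section{Introduction}

Given an interval map $f$ and a potential $\phi$, one can sort points by the limit of the averages $\frac1n\sum_{k<n}\phi\circ f^k$. An ergodic measure sees only one of the resulting level sets. The Birkhoff spectrum $b(\alpha)$, which is the Hausdorff dimension of the set where the limit equals $\alpha$, compares all of them.

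For uniformly expanding maps with finitely many branches and H\"older potentials, the spectrum is real-analytic by work of Barreira and Saussol \cite{BS}. Iommi and Jordan \cite{IJ,IJq} treated countably many branches, and Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} treated parabolic fixed points. The map generating backward continued fractions has both features. For maps of this kind, Iommi \cite{Iommi} studied the Lyapunov spectrum, and Jaerisch and Takahasi \cite{JT} proved a conditional variational formula for $b$. Building on \cite{JT} and on the case of finitely many branches \cite{Afinite}, Arima \cite{Arima} determined the shape and regularity of $b$. Our purpose is to give a simpler proof of the main results of \cite{Arima}.

We recall the setting of \cite{Arima}, phrased in terms of inverse branches and symbolic dynamics. Let $I:=[0,1]$. The map $f:I\to I$ is subject to the following conditions.
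\begin{itemize}
\item[(NERI1)] Intervals $\Delta_j\subset I$ $(j\in\N)$ with pairwise disjoint interiors are given, and $\inf\Delta_j\to1$ as $j\to\infty$.
\item[(NERI2)] Each $f(\Delta_j)$ contains $(0,1)$, and $f|_{\Delta_j}$ is the restriction of a $C^2$ diffeomorphism $f_j$ defined on an open set $W_j\supset\overline{\Delta_j}$.
\item[(NERI3)] We have $\N=\p\sqcup H$ with $\p$ finite and non-empty. For $i\in\p$ the map $f_i$ fixes a point $x_i\in\overline{\Delta_i}$, with $|f_i'(x_i)|=1$ and $|f_i'|>1$ on $W_i\setminus\{x_i\}$. Also, $\inf_{j\in H}\inf_{W_j}|f_j'|>1$.
\item[(NERI4)] The number $K:=\sup_j\sup_{W_j}|f_j''|/|f_j'|^2$ is finite.
\item[(NERI5)] If $x\in\partial\Delta_j$ and $f_j(x)=0$, then $f(x)=0$.
\end{itemize}
Let $g_j:I\to\overline{\Delta_j}$ be the inverse of $f_j$, and let $\sigma$ be the shift on $\Sigma:=\N^\N$. For each $r>0$, by (NERI3) and compactness, the maps $g_j$ shrink all intervals of length at least $r$ by a common factor less than one. Hence $\{\pi(\omega)\}=\bigcap_ng_{\omega_1}\circ\dots\circ g_{\omega_n}(I)$ defines a continuous map $\pi:\Sigma\to I$. Put $\Lambda:=\pi(\Sigma)$ and $\delta:=\dim_H\Lambda$. At $\pi(\omega)$ we read $f'$ as $f'_{\omega_1}$.

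Let $\tS$ consist of the sequences that, for every $i\in\p$, neither begin with $ii$ nor end with $i^\infty$. Let $\rho:\tS\to\N$ be the first return time to $\tS$, and let $\ts:=\sigma^\rho$. For $\phi:\Lambda\to\R$ define on $\tS$
\[
\tau:=\sum_{k=0}^{\rho-1}\log|f'|\circ\pi\circ\sigma^k,\qquad
\tphi:=\sum_{k=0}^{\rho-1}\phi\circ\pi\circ\sigma^k .
\]
There are two growth conditions on $f$; the second is called admissibility of the induced map in \cite{Arima}.
\begin{itemize}
\item[(G)] For some $s>1/\delta$ we have $\log|f_j'|=s\log j+O(1)$ on $\overline{\Delta_j}$, uniformly in $j$.
\item[(F)] For some $\gamma\le1$ we have $\tau=\log|f'|\circ\pi+(1+\gamma)\log\rho+O(1)$ on $\tS$.
\end{itemize}

Write $\edge_i:=\N\setminus\{i\}$. According to its initial letters, each $\omega\in\tS$ lies in exactly one of the sets
\begin{equation}\label{eq:symbols}
[jH]\quad(j\in\N),\qquad [ji^n\edge_i]\quad(i\in\p,\ j\in\edge_i,\ n\ge1),
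\end{equation}
where $H$ and $\edge_i$ stand for an arbitrary letter of these sets. The return time is $1$ on $[jH]$ and $n$ on $[ji^n\edge_i]$. The map $\ts$ sends these sets bijectively onto $\{\omega\in\tS:\omega_1\in H\}$ and $\{\omega\in\tS:\omega_1=i\}$ respectively. Thus $(\tS,\ts)$ is a countable Markov shift with \emph{symbols} $jH$ and $ji^n\edge_i$. An \emph{$n$-cylinder} will mean a subset of $\tS$ given by prescribing the first $n$ symbols. A function on $\tS$ is \emph{locally H\"older} if its oscillation on every $n$-cylinder is at most $C\vartheta^n$ for all $n\ge1$, with constants $C>0$ and $0<\vartheta<1$.

Let $v_n$ be the supremum of $|\phi(\pi\omega)-\phi(\pi\omega')|$ over pairs $\omega,\omega'\in\Sigma$ with the same first $n$ letters. The class $\mathcal R$ consists of the Borel functions $\phi$ that are continuous at the points $x_i$ and satisfy
\begin{itemize}
\item[(P)] $\inf_\Lambda\phi>0$;
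\item[(H)] $v_1<\infty$, $v_n\to0$, and $\tphi$ is locally H\"older.
\end{itemize}
Finally, $\phi$ is compared with $\log|f'|$ through the conditions
\begin{itemize}
\item[(R)] $\phi(x)/\log|f'(x)|$ converges to some $\ratio\in[0,\infty]$ as $x\to1$;
\item[(L)] $\phi-\theta\log|f'|$ is bounded on $\Lambda$ for some $\theta>0$ (so that $\ratio=\theta$).
\end{itemize}

For $\alpha\in\R$ put
\[
\Lambda_\alpha:=\Big\{x\in\Lambda:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(f^kx)=\alpha\Big\},\qquad b(\alpha):=\dim_H\Lambda_\alpha .
\]
Let $M(f)$ be the set of invariant Borel probability measures on $\Lambda$, and let $\alpha_{\inf}$ and $\alpha_{\sup}$ be the infimum and supremum of $\int\phi\,d\mu$ over $M(f)$. For every $j\in\N$ put $\alpha_j:=\phi(\pi(j^\infty))$, so that $\alpha_i=\phi(x_i)$ for $i\in\p$, and let
\[
A:=\big[\min_{i\in\p}\alpha_i,\ \max_{i\in\p}\alpha_i\big].
\]
Write $h(\mu)$ for entropy and $\lambda(\mu):=\int\log|f'|\,d\mu$. We call $\mu\in M(f)$ a \emph{full measure for $\alpha$} if it is ergodic, $0<\lambda(\mu)<\infty$, $\int\phi\,d\mu=\alpha$ and $h(\mu)/\lambda(\mu)=b(\alpha)$.

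\begin{thm}[{\cite[Theorem 1.2]{Arima}}]\label{thm:main}
Let $f$ satisfy (NERI1)--(NERI5), (G) and (F), and let $\phi\in\mathcal R$ satisfy (R). Then $b=\delta$ on $A$, and the following hold.
\begin{itemize}
\item[(B1)] Suppose $\ratio=0$. There are $a^*\in[\alpha_{\inf},\min A]$ and $b^*\in[\max A,\alpha_{\sup}]$ with these properties. On $(a^*,b^*)\setminus A$ the function $b$ is real-analytic, $1/s<b<\delta$, and each $\alpha$ has exactly one full measure. The function $b$ increases strictly on $(a^*,\min A)$ and decreases strictly on $(\max A,b^*)$. It equals $1/s$ on $((\alpha_{\inf},a^*]\cup[b^*,\alpha_{\sup}))\setminus A$.
\item[(B2)] Suppose $\ratio=\infty$. Then $b=\delta$ on $[\min A,\infty)$. On $(\alpha_{\inf},\min A)$ the function $b$ is real-analytic and strictly increasing, $0<b<\delta$, and each $\alpha$ has exactly one full measure.
\item[(B3)] Suppose (L) holds. On $(\alpha_{\inf},\infty)\setminus A$ the function $b$ is real-analytic, $0<b<\delta$, and each $\alpha$ has exactly one full measure. The function $b$ increases strictly on $(\alpha_{\inf},\min A)$ and decreases strictly on $(\max A,\infty)$.
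\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Arima}}]\label{thm:second}
Under the same hypotheses, let $\alpha_{\inf}<\alpha_{\sup}$. The spectrum is constant on $[\alpha_{\inf},\alpha_{\sup}]\cap\R$ in exactly two situations: when $A=[\alpha_{\inf},\alpha_{\sup}]$, and when $\ratio=\infty$ and $\min A=\alpha_{\inf}$.
\end{thm}

The proof in \cite{Arima} starts from the formula of \cite{JT} and builds a thermodynamic formalism for $f$ itself. Its main technical part concerns equilibrium measures near the phase transition: their tightness, the upper semicontinuity of their entropy, and the convergence of unbounded integrals. The three cases are then analyzed separately, two of them with the help of \cite{Afinite}.

We use none of these ingredients, and we do not reprove the thermodynamic results for $f$ obtained in \cite{Arima}. We work with the single function
\[
p_\alpha(t,q):=P\big(q(\alpha\rho-\tphi)-t\tau\big),
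\]
where $P$ is the pressure of the \emph{induced} shift. For $\alpha\in(\alpha_{\inf},\alpha_{\sup})$ there is a $q$ with $p_\alpha(b(\alpha),q)\le0$. In particular this pressure is finite, which is an explicit restriction on $(\alpha,b(\alpha),q)$. In the interior of the flat part it forces $q=0$, and hence $b(\alpha)=\delta$. Outside the flat part, the ergodic theorem for one fixed Gibbs measure gives $b(\alpha)<\delta$ (Proposition \ref{prop:key}), and hence $q\ne0$. Finiteness then yields
\[
b(\alpha)+q\ratio\ge1/s .
\]
Where this inequality is strict, the pressure is analytic and the implicit function theorem applies. This covers (B1), (B2) and (B3) together. At the endpoints of $A$ we use a Gibbs measure with infinite mean return time, so no Moran construction is required. Beyond classical ergodic and dimension theory, we quote only the textbook facts in Theorem \ref{thm:MU}, all of which are also used in \cite{Arima}.

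Several ideas come from earlier work. Iommi and Jordan \cite{IJq} studied Birkhoff averages of the Manneville--Pomeau map as quotients of induced sums, using a pressure function of the above form. Our Lemma \ref{lem:lower} is their Lemma 4.1 adapted to the present shift. Their analyticity theorem would require $\rho/\tau\to\infty$ along the alphabet, which fails here on the symbols $jH$. The implicit function argument is the standard one, as in \cite{BS,IJ,Arima}. The inducing scheme is Arima's, and the infinite mean return time is also the underlying reason for $b<\delta$ in \cite{Arima}. The simplification lies in the direct use of that fact in Propositions \ref{prop:key} and \ref{prop:flat}, and in reading all cases off the finiteness condition.

\subsection{Application to backward continued fraction expansions}
The R\'enyi map $x\mapsto1/(1-x)\bmod1$ satisfies the hypotheses with $\p=\{1\}$, $\delta=1$, $s=2$ and $\gamma=1$; see \cite{Arima,JT}. The first backward continued fraction digit $b_1$ equals $j+1$ on $\Delta_j=[1-\frac1j,1-\frac1{j+1})$. As observed in \cite{Arima}, (B3) shows that the spectrum of $\log b_1$ is real-analytic and strictly decreasing on $(\log2,\infty)$. Likewise, (B2) shows that for $r>0$ the spectrum of $b_1^r$ equals $1$ on $[2^r,\infty)$.

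\subsection{Outline of the paper}
Section \ref{sec:pre} collects standard material on the induced system. Section \ref{sec:thermo} determines where $p_\alpha$ is finite and proves the key estimate. Section \ref{sec:multi} relates $p_\alpha$ to $b$ and proves both theorems. The hypotheses of Theorem \ref{thm:main} are in force throughout.

\textbf{Notations.} We put $\mu(\varphi):=\int\varphi\,d\mu$ and $S_n\varphi:=\sum_{k<n}\varphi\circ\ts^k$. The relation $a\ll a'$ means that $a$ is at most a constant multiple of $a'$, and $a\asymp a'$ means $a\ll a'\ll a$. Sets are \emph{non-overlapping} if their interiors are pairwise disjoint. We fix a letter $\ell\in H$, and put $V_n:=v_1+\dots+v_n$. By (H), $V_n=o(n)$.

\section{Preliminary}\label{sec:pre}

Let $F_0:=\{\ell H\}\cup\{iH,\ \ell i\edge_i:i\in\p\}$. Any two symbols can be joined by a word of length two over the finite set $F_0$. Hence, for every set of symbols $F\supset F_0$, the subshift $\tS_F$ over $F$ is finitely primitive in the sense of \cite{MU}. For locally H\"older $\varphi$ put
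\[
Z_n(\varphi):=\sum_{[w]}\exp\sup_{[w]}S_n\varphi,\qquad
P(\varphi):=\lim_{n\to\infty}\frac1n\log Z_n(\varphi)=\inf_n\frac1n\log Z_n(\varphi),
\]
where $[w]$ runs over the $n$-cylinders. The last equality holds by submultiplicativity. Define $P_F$ in the same way on $\tS_F$. The pressure is convex and monotone in $\varphi$, is monotone in $F$, and is at least the mean of $\varphi$ over any periodic orbit in $\tS_F$. The oscillation of $S_n\varphi$ on $n$-cylinders is bounded uniformly in $n$.

\begin{thm}[\cite{MU}]\label{thm:MU}
Let $F\supset F_0$, and let $\varphi,\varphi_1,\dots,\varphi_d$ be locally H\"older.
\begin{enumerate}
\item $P(\varphi)$ is finite if and only if $Z_1(\varphi)$ is. Also, $P(\varphi)$ is the supremum of $P_{F'}(\varphi)$ over finite sets $F'$.
\item If $P_F(\varphi)<\infty$, there is a unique invariant probability measure $m$ on $\tS_F$, the Gibbs measure, such that $m[w]\asymp\exp(S_n\varphi(\omega)-nP_F(\varphi))$ for all $n$, all $n$-cylinders $[w]$ and all $\omega\in[w]\cap\tS_F$. It is ergodic. If $\varphi\in L^1(m)$, then $m$ is the one and only invariant probability measure $\nu$ on $\tS_F$ with $\varphi\in L^1(\nu)$ and $h(\nu)+\nu(\varphi)=P_F(\varphi)$.
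\item The function $y\mapsto P_F(\sum_ky_k\varphi_k)$ is real-analytic in the interior of the subset of $\R^d$ where it is finite. At an interior point, each $\varphi_k$ is integrable for the Gibbs measure $m$, and the $k$-th partial derivative is $m(\varphi_k)$. If the second derivative in a direction $z$ vanishes there, then $\psi:=\sum_kz_k\varphi_k$ satisfies $\psi-m(\psi)=u-u\circ\ts$ for a continuous function $u$ on $\tS_F$.
\end{enumerate}
\end{thm}

In \cite{MU}, see Proposition 2.1.9 and Theorem 2.1.5 for (1), and Theorems 2.2.4 and 2.2.9 and Corollary 2.7.5 for (2). For (3), see Theorem 2.6.12, Propositions 2.6.13 and 2.6.14 and Lemma 4.8.8 there, and also \cite[Theorem 20.1.12]{URM}.

We next pass from $f$ to $\ts$. By (NERI1), $1\notin\Lambda$. So if $\pi(\omega)\in\partial\Delta_{\omega_1}$, then $\pi(\sigma\omega)=0$. With (NERI5) this gives $f\circ\pi=\pi\circ\sigma$ everywhere, and $f(0)=0$ if $0\in\Lambda$. A point with two codes is an iterated preimage of $0$ other than $0$. Such points form a countable set that is null for every invariant measure. Thus $\pi$ identifies the invariant measures of $\sigma$ and $f$, preserving entropy and ergodicity.

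Apart from the countably many sequences ending in some $i^\infty$ with $i\in\p$, every element of $\Sigma$ has the form $i^n\omega$ with $i\in\p$, $n\ge0$ and $\omega\in\tS$. Since the maps $g_i$ are Lipschitz,
\begin{equation}\label{eq:reduce}
\delta=\dim_H\pi(\tS),\qquad b(\alpha)=\dim_H\big(\Lambda_\alpha\cap\pi(\tS)\big).
\end{equation}
It also follows that every ergodic $\mu$ with $\lambda(\mu)>0$ charges $\tS$. Normalized restriction to $\tS$ is a bijection from these $\mu$ onto the ergodic $\ts$-invariant probability measures $\nu$ with $\nu(\rho)<\infty$. The formulas of Abramov and Kac state that
\begin{equation}\label{eq:kac}
h(\nu)=\nu(\rho)h(\mu),\qquad \nu(\tau)=\nu(\rho)\lambda(\mu),\qquad \nu(\tphi)=\nu(\rho)\mu(\phi).
\end{equation}

The next two lemmas are the usual distortion, covering and mass distribution arguments (compare \cite[Chapter 4]{MU}). We include proofs for completeness.

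\begin{lemma}\label{lem:geometry}
We have $\gamma>0$ and $\inf\tau>0$, and $\tau$ is locally H\"older. For $\omega\in\tS$ and $n\ge1$ there are intervals $J_n(\omega)\ni\pi(\omega)$ with $|J_n(\omega)|\asymp e^{-S_n\tau(\omega)}$. The number of values of $J_n$ on an $n$-cylinder is uniformly bounded, and values on different $n$-cylinders do not overlap.
\end{lemma}

\begin{proof}
Let $Y_i$ $(i\in\p)$ be the closure of $I\setminus g_i(I)$, and let $Y$ be the closure of $I\setminus\bigcup_{i\in\p}g_i(I)$. These are finite unions of non-degenerate intervals. To each symbol $e$ attach a map and a domain:
\[
(g_e,X_e):=(g_j,Y)\ \text{ if }e=jH,\qquad
(g_e,X_e):=(g_j\circ g_i^{n-1},\,g_i(Y_i))\ \text{ if }e=ji^n\edge_i .
\]
The sets $g_e(X_e)$ are non-overlapping, and $g_{e'}(X_{e'})\subset X_e$ whenever $e'$ may follow $e$. For $\omega\in[e]$, the point $y=\pi(\ts\omega)$ lies in $X_e$, and we have $\pi(\omega)=g_e(y)$ and $\tau(\omega)=-\log|g_e'(y)|$.

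Since $f_i$ sends $\partial\Delta_i$ to $\{0,1\}$, its fixed point $x_i$ is not in $Y_i$. So $\max_{Y_i}|g_i'|<1$. In $g_e$, either $j\in H$ or the outer map $g_j$ is applied on $Y_j$. Hence there is $\kappa<1$ with $|g_e'|\le\kappa$ on $X_e$ for all $e$, and $\inf\tau>0$.

By (NERI4), $|(\log|g_j'|)'|\le K$. If $C$ is a component of $g_i(Y_i)$, the intervals $g_i^k(C)$, $k\ge0$, are non-overlapping, so their total length is at most $1$. Therefore $\log|(g_i^k)'|$ oscillates by at most $K$ on $C$, and
\[
\sum_{k\ge0}\sup_C|(g_i^k)'|\le e^K/|C|.
\]
With (F), this gives $\sum_nn^{-1-\gamma}<\infty$, so $\gamma>0$. With the chain rule, it bounds $|(\log|g_e'|)'|$ on $X_e$ uniformly in $e$. Summing a geometric series in $\kappa$, we get a uniform bound for $|(\log|g_w'|)'|$ on $X_{e_n}$, for all admissible words $w=e_1\cdots e_n$ and $g_w:=g_{e_1}\circ\dots\circ g_{e_n}$.

For $\omega\in[w]$ let $J_n(\omega):=g_w(C)$, where $C$ is the component of $X_{e_n}$ containing $\pi(\ts^n\omega)$. These intervals have the stated properties. The component $C$ is determined by the first two letters of $\ts^n\omega$. So, as $\omega$ ranges over an $(n+2)$-cylinder, $\pi(\ts\omega)$ stays in one subinterval $g_{e_2\cdots e_n}(C)$ of $X_{e_1}$, of length at most $\kappa^{n-1}$. The oscillation of $\tau$ on this cylinder is therefore $O(\kappa^n)$. On $1$-cylinders it is bounded by (F) and (G).
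\end{proof}

\begin{lemma}\label{lem:dim}
Let $t\ge0$ and let $\psi$ be locally H\"older.
\begin{enumerate}
\item If $P(\psi-t\tau)<0$, then $\dim_H\pi\{\omega\in\tS:S_n\psi(\omega)\ge0\text{ for all large }n\}\le t$.
\item Let $F\supset F_0$ and $0<P_F(\psi-t\tau)<\infty$. Suppose that the Gibbs measure $m$ satisfies $m(\tau)<\infty$ and $m(\psi)=0$. Then $\dim_H\pi(E)>t$ whenever $m(E)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum of $|J|^t$ over the distinct intervals $J=J_n(\omega)$ with $S_n\psi(\omega)\ge0$ is $\ll Z_n(\psi-t\tau)$, which is summable in $n$. For each $N$, those with $n\ge N$ cover the set in question.

(2) Put $\chi:=m(\tau)$. Choose $\epsilon>0$ with $t':=(t\chi+P_F(\psi-t\tau)-\epsilon)/(\chi+\epsilon)>t$, and put $r:=e^{-\chi-\epsilon}$. By the ergodic theorem and the Gibbs property, there are $N$ and a set $E'\subset E$ of positive measure such that, for $\omega\in E'$ and $n\ge N$, we have $|J_n(\omega)|\ge r^n$ and the $n$-cylinder of $\omega$ has measure at most $r^{nt'}$. Let $U$ be an interval with $r^{n+1}<|U|\le r^n$, where $n\ge N$. It meets at most three non-overlapping intervals of length at least $r^n$, so $E'\cap\pi^{-1}U$ meets at most three $n$-cylinders. Thus $m(E'\cap\pi^{-1}U)\le3r^{-t'}|U|^{t'}$. The mass distribution principle gives $\dim_H\pi(E)\ge t'$.
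\end{proof}

\section{Thermodynamic formalism}\label{sec:thermo}

Put $\psi_\alpha:=\alpha\rho-\tphi$, so that $p_\alpha(t,q)=P(q\psi_\alpha-t\tau)$. We shall often use the inequality
\begin{equation}\label{eq:decrease}
p_\alpha(t',q)\le p_\alpha(t,q)-(t'-t)\inf\tau\qquad(t'>t).
\end{equation}
By (F), (G) and (H), on $[ji^n\edge_i]$ we have, uniformly in $i$, $j$ and $n$,
\begin{equation}\label{eq:size}
\begin{aligned}
&\tau=s\log j+(1+\gamma)\log n+O(1),\\
&|\psi_\alpha+\alpha_j-(\alpha-\alpha_i)n|\le V_n+O(1).
\end{aligned}
\end{equation}
On $[jH]$ we have $\tau=s\log j+O(1)$ and $\psi_\alpha=-\alpha_j+O(1)$. Define
\[
Q(t,q):=\sum_{j\in\N}e^{-q\alpha_j}j^{-st},\qquad t_0:=\max\Big\{\frac1s,\frac1{1+\gamma}\Big\}.
\]

\begin{lemma}\label{lem:finite}
The following hold.
\begin{enumerate}
\item $P(-t\tau)<\infty$ if and only if $t>t_0$.
\item If $p_\alpha(t,q)<\infty$, then $Q(t,q)<\infty$ and $q(\alpha-\alpha_i)\le0$ for all $i\in\p$. Conversely, if $Q(t,q)<\infty$ and $q(\alpha-\alpha_i)<0$ for all $i\in\p$, then $p_\alpha(t,q)<\infty$.
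\item For $q\ne0$ we have
\[
t+q\ratio>1/s\ \Longrightarrow\ Q(t,q)<\infty\ \Longrightarrow\ t+q\ratio\ge1/s .
\]
The last inequality is strict if $\ratio=\infty$ or if (L) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbols $jH$ contribute to $Z_1(q\psi_\alpha-t\tau)$ an amount comparable to $Q(t,q)$. For $i\in\p$, by \eqref{eq:size}, the contribution of the symbols $ji^n\edge_i$ lies between constant multiples of the two quantities
\[
\sum_{j\ne i}e^{-q\alpha_j}j^{-st}\cdot\sum_{n\ge1}e^{q(\alpha-\alpha_i)n\pm|q|V_n}\,n^{-(1+\gamma)t}.
\]
Since $V_n=o(n)$, Theorem \ref{thm:MU}(1) gives (1) and (2). The implications in (3) hold because $\alpha_j/(s\log j)\to\ratio$, by (G) and (R). If $\ratio=\infty$, then $t+q\ratio=\pm\infty$ cannot equal $1/s$. Under (L), the terms of $Q(t,q)$ are comparable to $j^{-s(t+q\ratio)}$, so the series diverges in the case of equality.
\end{proof}

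Consequently the pressure is finite on the open set
\[
\U:=\{(\alpha,t,q)\in\R^3:\ q(\alpha-\alpha_i)<0\text{ for all }i\in\p,\ \ t+q\ratio>1/s\}.
\]
On $\U$ we have $q\ne0$, so the coefficients $(q\alpha,-q,-t)$ of $(\rho,\tphi,\tau)$ are local analytic coordinates. By Theorem \ref{thm:MU}(3), $p_\alpha(t,q)$ is real-analytic in $(\alpha,t,q)\in\U$. The functions $\rho$, $\tphi$ and $\tau$ are integrable for the corresponding Gibbs measure $m$, and
\begin{equation}\label{eq:derivatives}
\partial_\alpha p_\alpha=q\,m(\rho),\qquad \partial_tp_\alpha=-m(\tau),\qquad \partial_qp_\alpha=m(\psi_\alpha).
\end{equation}

\begin{lemma}[Bowen's formula]\label{lem:bowen}
We have $\delta>t_0$ and $P(-\delta\tau)=0$.
\end{lemma}

\begin{proof}
On $(t_0,\infty)$ the function $t\mapsto P(-t\tau)$ is continuous and decreases strictly to $-\infty$. It is infinite at $t_0$, and it is lower semicontinuous as a supremum of pressures over finite alphabets. So it has a unique zero $t_1>t_0$. Apply Lemma \ref{lem:dim} with $\psi=0$, using (1) for $t>t_1$ and (2) for $t_0<t<t_1$. In the latter case $\tau$ is integrable by Theorem \ref{thm:MU}(3). By \eqref{eq:reduce} we get $\delta=t_1$.
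\end{proof}

Since $\delta\le1$ and $\gamma\le1$, the return time has infinite mean in the following sense. Let $i\in\p$ and $t_0<t\le\delta$, and let $F\supset F_0$ contain the symbols $\ell i^n\edge_i$ for all $n$. Then the Gibbs measure $m$ of $-t\tau$ on $\tS_F$ satisfies
\begin{equation}\label{eq:infinite}
\sum_{n\ge1}n\,m[\ell i^n\edge_i]\asymp\sum_{n\ge1}n^{1-(1+\gamma)t}=\infty .
\end{equation}
The next proposition takes the place of the convergence theory of \cite[Section 3.1]{Arima}.

\begin{prop}\label{prop:key}
Suppose that $\alpha<\min A$, or that $\alpha>\max A$ and $\ratio<\infty$. Then there is $q$ with $(\alpha,\delta,q)\in\U$ and $p_\alpha(\delta,q)<0$.
\end{prop}

\begin{proof}
As $\delta>1/s$, there is $q_0$ such that $(\alpha,\delta,rq_0)\in\U$ for all $0<r\le2$. Indeed, take $q_0=1$ in the first case, and $q_0<0$ close to $0$ in the second. Put $\psi:=q_0\psi_\alpha$, and let $m$ be the Gibbs measure of $-\delta\tau$. Since $P(-\delta\tau)=0$, the Gibbs property and bounded oscillation give
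\begin{equation}\label{eq:moment}
Z_n(r\psi-\delta\tau)\asymp m\big(e^{rS_n\psi}\big)\qquad\text{uniformly in }n\ge1\text{ and }0<r\le2 .
\end{equation}
Taking $n=1$ and $r=2$ shows that $m(e^{2\psi})<\infty$. In particular, the positive part of $\psi$ is integrable. Fix $i\in\p$. By \eqref{eq:size}, there is $c>0$ with $\psi\le-cn$ on $[\ell i^n\edge_i]$ for all large $n$. Hence $m(\psi)=-\infty$ by \eqref{eq:infinite}.

By the ergodic theorem, $u_n:=\exp(S_n\psi/n)\to0$ almost everywhere. By convexity of the exponential,
\[
m(u_n^2)\le m\Big(\frac1nS_n(e^{2\psi})\Big)=m(e^{2\psi}).
\]
So the $u_n$ are uniformly integrable, and $m(u_n)\to0$. Now \eqref{eq:moment} with $r=1/n$ shows that, for large $n$,
\[
p_\alpha(\delta,q_0/n)\le\frac1n\log Z_n(\psi/n-\delta\tau)<0 .\qedhere
\]
\end{proof}

\section{Multifractal analysis}\label{sec:multi}

\subsection{Lower and upper bounds for $b(\alpha)$}

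\begin{lemma}\label{lem:periodic}
If $\alpha\in(\alpha_{\inf},\alpha_{\sup})$, then $\psi_\alpha$ has positive mean on some periodic orbit of $\ts$ and negative mean on another.
\end{lemma}

\begin{proof}
Choose $\mu\in M(f)$ and $\beta$ with $\mu(\phi)<\beta<\alpha$. For every $n$ there is $\omega\in\Sigma$ with $\sum_{k<n}\phi(\pi\sigma^k\omega)<n\beta$. The sequence $(\ell\omega_1\cdots\omega_n)^\infty$ lies in $\tS$ and is $\ts$-periodic. The sum of $\phi\circ\pi$ over its first $n+1$ shifts is at most $n\beta+V_n+O(1)$, which is less than $(n+1)\alpha$ for large $n$. So $\psi_\alpha$ has positive mean on its orbit. Reversing the inequalities gives the second orbit.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 4.1]{IJq}}]\label{lem:lower}
Let $\alpha\in(\alpha_{\inf},\alpha_{\sup})$. If $t\ge0$ and $p_\alpha(t,q)>0$ for all $q\in\R$, then $b(\alpha)>t$. Consequently $b(\alpha)>0$, and there is a number $q(\alpha)$ with
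\begin{equation}\label{eq:q}
p_\alpha(b(\alpha),q(\alpha))\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Exhaust the symbols by finite sets $F_0\subset F_1\subset F_2\subset\cdots$ such that $\tS_{F_1}$ contains both orbits of Lemma \ref{lem:periodic}. For $k\ge1$ the function $G_k(q):=P_{F_k}(q\psi_\alpha-t\tau)$ is real-analytic, and these orbits show that it tends to $\infty$ as $|q|\to\infty$. The sets $\{G_k\le0\}$ are therefore compact. They decrease, and their intersection is empty by Theorem \ref{thm:MU}(1). So $G_k>0$ on $\R$ for some $k$.

At a minimum point of $G_k$, the Gibbs measure $m$ on $\tS_{F_k}$ has $m(\psi_\alpha)=0$. Hence $S_n\tphi/S_n\rho\to\alpha$ almost everywhere. As $\phi>0$, and $\rho$ and $\tphi$ are bounded on $\tS_{F_k}$, it follows that $m(\pi^{-1}\Lambda_\alpha)=1$. Lemma \ref{lem:dim}(2) gives $b(\alpha)>t$.

The hypothesis holds for $t=0$: we have $p_\alpha(0,0)=\infty$, and $p_\alpha(0,q)>0$ for $q\ne0$ by Lemma \ref{lem:periodic}. So $b(\alpha)>0$. The hypothesis cannot hold for $t=b(\alpha)$, which gives \eqref{eq:q}.
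\end{proof}

We fix one such $q(\alpha)$ for each $\alpha\in(\alpha_{\inf},\alpha_{\sup})$.

\begin{lemma}\label{lem:upper}
Let $\alpha\notin A$, $t>0$ and $q\ne0$. If $p_\alpha(t,q)\le0$, then $b(\alpha)\le t$. If $p_\alpha(t,q)<0$ and $(\alpha,t,q)\in\U$, then $b(\alpha)<t$.
\end{lemma}

\begin{proof}
Let $t'>t$, so that $p_\alpha(t',q)<0$ by \eqref{eq:decrease}. None of the numbers $q(\alpha-\alpha_i)$, $i\in\p$, vanishes. By both parts of Lemma \ref{lem:finite}(2), the convex function $\beta\mapsto p_\beta(t',q)$ is finite near $\alpha$, and hence continuous there. Choose $\beta$ with $q(\beta-\alpha)>0$ and $p_\beta(t',q)<0$. If $\omega\in\tS$ and $\pi(\omega)\in\Lambda_\alpha$, then
\[
\frac{S_n(q\psi_\beta)(\omega)}{S_n\rho(\omega)}\longrightarrow q(\beta-\alpha)>0 .
\]
So $b(\alpha)\le t'$ by Lemma \ref{lem:dim}(1) and \eqref{eq:reduce}. This proves the first assertion. For the second, continuity on $\U$ allows us to decrease $t$ slightly before applying the first.
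\end{proof}

\subsection{The flat part of $b(\alpha)$}

\begin{prop}\label{prop:flat}
The set $\{\alpha\in\R:b(\alpha)=\delta\}$ equals $A$ if $\ratio<\infty$, and equals $[\min A,\infty)$ if $\ratio=\infty$.
\end{prop}

\begin{proof}
Outside the stated interval we have $b<\delta$, by Proposition \ref{prop:key} and Lemma \ref{lem:upper}.

Let $\alpha$ be an interior point of the interval. All the $\alpha_j$ lie in $[\alpha_{\inf},\alpha_{\sup}]$, and $\alpha_j\to\infty$ if $\ratio>0$. So $\alpha\in(\alpha_{\inf},\alpha_{\sup})$, and Lemma \ref{lem:finite} applies to the finite pressure in \eqref{eq:q}. Since $\alpha>\min A$, it gives $q(\alpha)\le0$. Since $\alpha<\max A$ or $\ratio=\infty$, it also gives $q(\alpha)\ge0$. Thus $P(-b(\alpha)\tau)\le0$, and $b(\alpha)=\delta$ by Lemma \ref{lem:bowen} and \eqref{eq:decrease}.

It remains to treat the endpoints, which are of the form $\alpha_i$ with $i\in\p$. Let $t_0<t<\delta$. Choose a finite set $F'\supset F_0$ with $P_{F'}(-t\tau)>0$, and put $F:=F'\cup\{\ell i^n\edge_i:n\ge1\}$. Then $0<P_F(-t\tau)<\infty$. The Gibbs measure $m$ has $m(\tau)<\infty$ by Theorem \ref{thm:MU}(3), and $m(\rho)=\infty$ by \eqref{eq:infinite}.

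For $m$-almost every $\omega$ we have $S_n\rho(\omega)/n\to\infty$, so the return times $S_n\rho(\omega)$, $n\ge0$, have density zero. Let $L$ exceed the value of $\rho$ on every symbol of $F'$. If $[k,k+L]$ contains no return time, it lies within an excursion of type $\ell i^n\edge_i$, and $\sigma^k\omega$ begins with $i^L$. Thus $|\phi(\pi\sigma^k\omega)-\alpha_i|\le v_L$ for a set of $k$ of density one. Moreover, $\phi$ is bounded along the orbit, because $\omega$ uses finitely many letters. Letting $L\to\infty$ gives $\pi(\omega)\in\Lambda_{\alpha_i}$. By Lemma \ref{lem:dim}(2), $b(\alpha_i)>t$. Finally, let $t\to\delta$.
\end{proof}

\subsection{Analysis of the set $\nice$}
Define
\[
\nice:=\{\alpha\in(\alpha_{\inf},\alpha_{\sup}):(\alpha,b(\alpha),q(\alpha))\in\U\}.
\]
Note that $(\alpha,t,q)\in\U$ implies $\alpha\notin A$.

\begin{prop}\label{prop:regular}
Let $\alpha\in\nice$. Then $b$ is real-analytic near $\alpha$, with $b'(\alpha)>0$ if $\alpha<\min A$ and $b'(\alpha)<0$ if $\alpha>\max A$. Moreover, $\alpha$ has exactly one full measure.
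\end{prop}

\begin{proof}
By the second assertion of Lemma \ref{lem:upper}, $p_\alpha(b(\alpha),q)\ge0$ for all $q$ near $q(\alpha)$. Together with \eqref{eq:q}, this shows that $(t,q)=(b(\alpha),q(\alpha))$ solves
\begin{equation}\label{eq:system}
p_\alpha(t,q)=0,\qquad \partial_qp_\alpha(t,q)=0 .
\end{equation}
Let $m$ be the Gibbs measure of $\varphi:=q(\alpha)\psi_\alpha-b(\alpha)\tau$. Then $P(\varphi)=0$ and $m(\psi_\alpha)=0$. By Lemma \ref{lem:periodic}, $\psi_\alpha$ is not a coboundary, so $\partial_q^2p_\alpha\ne0$ at this point by Theorem \ref{thm:MU}(3). The Jacobian determinant of \eqref{eq:system} in $(t,q)$ is therefore $-m(\tau)\,\partial_q^2p_\alpha\ne0$.

By the implicit function theorem, the solution extends to a real-analytic solution $(\hat t(\beta),\hat q(\beta))$ for parameters $\beta$ near $\alpha$, with $\hat t(\beta)>0$ and $(\beta,\hat t(\beta),\hat q(\beta))\in\U$. Lemma \ref{lem:upper} gives $b(\beta)\le\hat t(\beta)$. By convexity, $p_\beta(\hat t(\beta),\cdot)\ge0$ on $\R$. So \eqref{eq:decrease} and Lemma \ref{lem:lower} give $b(\beta)>t$ whenever $0\le t<\hat t(\beta)$. Hence $b=\hat t$ near $\alpha$. Differentiating the first equation in \eqref{eq:system} and using \eqref{eq:derivatives}, we find
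\[
b'(\alpha)=q(\alpha)\,m(\rho)/m(\tau).
\]
This has the asserted sign by the definition of $\U$.

By \eqref{eq:kac}, the full measures for $\alpha$ correspond bijectively to the ergodic $\ts$-invariant probability measures $\nu$ such that
\[
\rho,\tphi,\tau\in L^1(\nu),\qquad \nu(\psi_\alpha)=0,\qquad h(\nu)=b(\alpha)\nu(\tau).
\]
The measure $m$ satisfies the first two conditions. Given these two, the third says that $h(\nu)+\nu(\varphi)=P(\varphi)$. By Theorem \ref{thm:MU}(2), this holds for $m$ and for no other $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions that $b=\delta$ are contained in Proposition \ref{prop:flat}. Let $\mathcal O$ be $(\alpha_{\inf},\alpha_{\sup})\setminus A$ if $\ratio<\infty$, and $(\alpha_{\inf},\min A)$ if $\ratio=\infty$. Let $\alpha\in\mathcal O$. By Lemma \ref{lem:lower} and Proposition \ref{prop:flat}, $0<b(\alpha)<\delta$. Hence $p_\alpha(b(\alpha),0)>0$ by Lemma \ref{lem:bowen}, and so $q(\alpha)\ne0$. Applying Lemma \ref{lem:finite} to \eqref{eq:q}, we obtain
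\begin{equation}\label{eq:final}
q(\alpha)(\alpha-\alpha_i)<0\quad(i\in\p),\qquad b(\alpha)+q(\alpha)\ratio\ge1/s .
\end{equation}
Thus $\alpha\in\nice$ whenever the last inequality is strict.

If $\ratio=\infty$ or (L) holds, it is always strict by Lemma \ref{lem:finite}(3). In these cases $\alpha_j\to\infty$, so $\alpha_{\sup}=\infty$. Now (B2) and (B3) follow from Proposition \ref{prop:regular}.

Let $\ratio=0$. Then \eqref{eq:final} says that $b\ge1/s$ on $\mathcal O$, and that $\mathcal O':=\{\alpha\in\mathcal O:b(\alpha)>1/s\}$ is contained in $\nice$. By Proposition \ref{prop:regular}, $\mathcal O'$ is open. Suppose that $\alpha,\beta\in\mathcal O$ and that $\alpha$ lies between $\beta$ and $A$. Then $q(\alpha)(\beta-\alpha)\le0$, so
\[
p_\beta(b(\alpha),q(\alpha))\le p_\alpha(b(\alpha),q(\alpha))\le0,
\]
and $b(\beta)\le b(\alpha)$ by Lemma \ref{lem:upper}. It follows that $\mathcal O'=(a^*,\min A)\cup(\max A,b^*)$ for some $a^*\in[\alpha_{\inf},\min A]$ and $b^*\in[\max A,\alpha_{\sup}]$. Proposition \ref{prop:regular} applies on $\mathcal O'$, and $b=1/s$ on $\mathcal O\setminus\mathcal O'$. This is (B1).
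\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
The interval $[\alpha_{\inf},\alpha_{\sup}]\cap\R$ contains the non-empty set $A$, on which $b=\delta$. So $b$ is constant on this interval if and only if the interval lies in $\{b=\delta\}$. By Proposition \ref{prop:flat}, this means $A=[\alpha_{\inf},\alpha_{\sup}]$ when $\ratio<\infty$, and $\min A=\alpha_{\inf}$ when $\ratio=\infty$.
\end{proof}

\end{document}
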